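# Images of pseudoholomorphic maps via Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Zhang proved that the image of a closed connected almost complex manifold under a pseudoholomorphic map is an irreducible subvariety when the domain or the target has dimension four. We give a short proof whose main step is one application of Stokes' theorem. It uses neither the Micallef–White normal form nor Taubes' recognition theorem.

## 1. Introduction

Manifolds, almost complex structures and pseudoholomorphic maps are smooth. Dimensions and ranks are real. Following [Z2], an *irreducible $k$-subvariety* of an almost complex manifold $M$ is the image of a somewhere immersed pseudoholomorphic map from a closed connected almost complex $2k$-manifold.

Remmert [Re] proved that the image of a proper holomorphic map is analytic. Chen and Zhang [CZ, Proposition 2.2] proved the same for pseudoholomorphic maps from a closed almost complex manifold to a complex manifold. For nonintegrable targets, the best result I know is the following.

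**Theorem 1** (Zhang [Z2, Theorems 1.1 and 1.2]). *Let $f:X\to M$ be a pseudoholomorphic map between connected almost complex manifolds, with $X$ closed.*

*(a) If $\dim M=4$, $f$ is nonconstant and $f(X)\neq M$, then $f(X)$ is an irreducible $1$-subvariety.*

*(b) If $\dim X=4$, then $f(X)$ is an irreducible subvariety.*

We prove it in a form with no restriction on dimensions.

**Theorem 2.** *Let $f:X\to M$ be a pseudoholomorphic map between connected almost complex manifolds, with $X$ closed.*

*(i) If $f$ is nonconstant and $\operatorname{rank}df\le 2$ everywhere, then $f(X)$ is an irreducible $1$-subvariety.*

*(ii) If $df$ is surjective at some point, then $f(X)=M$.*

Theorem 1 follows because the rank of $df$ is even. In case (a), statement (ii) excludes rank four, so (i) applies. In case (b), the conclusion holds by definition if $f$ is constant or somewhere immersed, and otherwise (i) applies.

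**What is new.** The contribution is the proof. Zhang's proof, the only earlier one I know, foliates $X$ locally by pseudoholomorphic discs. It compares their images using a lemma on tangential deformations of immersed submanifolds, and treats singular discs with the Micallef–White normal form [MW]. To parametrize the resulting set it appeals to Taubes' recognition theorem [T, Proposition 6.1].

We keep the idea of testing $f$ on small discs, but the discs need not be embedded or disjoint. The key observation is that a map of rank at most two pulls every $3$-form back to zero. Stokes' theorem then shows that $f$ maps a whole neighbourhood of any point into the image of a single disc (Lemma 3). This argument makes no distinction between regular and singular points. A covering space argument assembles finitely many such discs into a closed curve (Lemma 4).

Lemma 1 is due to Debalme [D, Lemma 1], in the tradition of Nijenhuis and Woolf [NW]; we include its short proof. Lemma 2 is a variant of [Z1, Proposition 2.3]. Lemma 4 adapts the usual construction of the simple curve underlying a closed curve [MS, Proposition 2.5.1]. Sard's theorem is also combined with the evenness of the rank in [CZ]. The separate results of [Z2] on singularity subsets are not treated here.

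## 2. Preliminaries

Let $D\subset\mathbb C$ be the open unit disc and $D^*=D\setminus\{0\}$. A *curve* is a pseudoholomorphic map $u:Y\to M$ from a possibly disconnected Riemann surface, nonconstant on each component.

We quote three basic local facts. The first two are consequences of the Carleman similarity principle, and the third is elliptic regularity.

**(A)** [MS, Theorem 2.3.2 and the proof of Lemma 2.4.1]. Let $u$ be a curve. Take a holomorphic coordinate $z$ centred at any point of its domain, and a chart of $M$ centred at the image point with $J(0)=i$. Then $u$ has a Taylor expansion
$$u(z)=cz^m+O(|z|^{m+1}),\qquad c\ne0,\quad m\ge1.$$
In particular, the fibres and the critical set of $u$ are closed and discrete.

**(B)** [MS, Lemma 2.4.3]. Let $u,v$ be curves with $v(w_\nu)=u(z_\nu)$, where $z_\nu\to z$, $w_\nu\to w$ and $w_\nu\ne w$. If $du(z)\neq0$, then $v=u\circ h$ near $w$ for a holomorphic germ $h$ with $h(w)=z$.

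**(C)** [MS, Theorem B.4.1]. A locally Lipschitz map $D\to M$ that satisfies the Cauchy–Riemann equation almost everywhere is smooth.

Passing to a convergent subsequence in (B) gives the following form.

**(B′)** Let $u,v$ be curves and let $K$ be a compact subset of the domain of $u$. Suppose that $v^{-1}(u(K))$ accumulates at $w$, and that $v(w)$ is not the image of a critical point of $u$ in $K$. Then $v=u\circ h$ near $w$ for a holomorphic germ $h$ with $h(w)\in K$.

**Lemma 1.** *Every point of $X$ lies in a chart $U\cong\mathbb C^n$ and has a neighbourhood $N\subset U$ with the following property. For $p,q\in N$ there is a pseudoholomorphic map $a_{pq}:D\to U$ with $a_{pq}(0)=p$ and $a_{pq}(\frac12)=q$, depending continuously on $(p,q)$ in the supremum norm.*

*Proof.* Centre the chart at the point, with $J_X(0)=i$. Writing $z=s+it$, the Cauchy–Riemann equation is
$$(\partial_s+i\partial_t)a+(J_X(a)-i)\,\partial_ta=0.$$
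The Cauchy transform gives a bounded right inverse $T:C^{0,1/2}(\bar D,\mathbb C^n)\to C^{1,1/2}(\bar D,\mathbb C^n)$ of $\partial_s+i\partial_t$. By subtracting a complex affine function from $Tg$, we arrange that $Tg$ always vanishes at $0$ and $\frac12$. The smooth map
$$\Phi(a)=a+T\big((J_X(a)-i)\,\partial_ta\big)$$
of $C^{1,1/2}(\bar D,\mathbb C^n)$ to itself satisfies $\Phi(0)=0$ and $d\Phi(0)=\mathrm{id}$, so it is invertible near $0$. For small $p,q$, put $a_{pq}=\Phi^{-1}\big(p+2z(q-p)\big)$. This map solves the equation, takes the required values, and is smooth on $D$ by (C). ∎

**Lemma 2.** *Let $f:X\to M$ be pseudoholomorphic, with $X$ connected but not necessarily compact. Let $Z\subset M$ be either a point or the image of a curve $\phi$ with compact domain. If the interior $\Omega$ of $f^{-1}(Z)$ is nonempty, then $f(X)\subset Z$.*

*Proof.* First let $X=D$. We may assume that $f$ is nonconstant. By (A), $Z$ is not a point, $\phi$ has finitely many critical values, and their preimage $E$ under $f$ is closed and discrete. By (B′), the nonempty open set $\Omega\setminus E$ is closed in the connected set $D\setminus E$. Hence $f(D\setminus E)\subset Z$, and $f(D)\subset Z$ by continuity.

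In general, let $x\in\overline\Omega$, take a neighbourhood $N$ of $x$ as in Lemma 1, and pick $p\in N\cap\Omega$. The first case, applied to $f\circ a_{pq}$, gives $f(q)\in Z$ for every $q\in N$. Thus $x\in\Omega$. So $\Omega$ is closed, and $\Omega=X$. ∎

## 3. The Stokes argument

**Lemma 3.** *Let $f$ be as in Theorem 2(i), and let $x\in X$. There are a curve $u:D\to M$ with $u(D)\subset f(X)$ and a closed disc $\Delta\subset D$ such that $f(p)\in u(\Delta)$ for all $p$ near $x$.*

*Proof.* Take a neighbourhood $N$ of $x$ as in Lemma 1. By Lemma 2 there is $q\in N$ with $f(q)\ne f(x)$. Then $u=f\circ a_{xq}$ is a curve with $u(0)=f(x)$. By (A), there is a closed disc $\Delta\subset D$ centred at $0$ with $f(x)\notin u(\partial\Delta)$.

For $p\in N$, use the linear structure of the chart to define
$$H_p:[0,1]\times\Delta\to M,\qquad H_p(\tau,z)=f\big((1-\tau)\,a_{xq}(z)+\tau\,a_{pq}(z)\big).$$
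This is a homotopy from $u$ to $v=f\circ a_{pq}$. As $p\to x$, we have $f(p)\to f(x)$ and $H_p(\tau,z)\to u(z)$ uniformly. So for all $p$ near $x$,
$$f(p)\notin H_p([0,1]\times\partial\Delta).$$
Fix such a $p$. Since $v(0)=f(p)\notin v(\partial\Delta)$, the map $v$ is nonconstant.

Suppose that $f(p)\notin u(\Delta)$. Choose a smooth function $\chi\ge0$ on $M$ that is positive at $f(p)$ and vanishes on the compact set $u(\Delta)\cup H_p([0,1]\times\partial\Delta)$. Let $\omega$ be the fundamental $2$-form of any Hermitian metric on $M$; it need not be closed. Since $H_p$ factors through $f$, it has rank at most two, so it pulls the $3$-form $d(\chi\omega)$ back to zero. By Stokes' theorem,
$$0=\int_{[0,1]\times\Delta}H_p^*\,d(\chi\omega)=\int_\Delta(\chi\circ v)\,v^*\omega .$$
But $v^*\omega=|\partial_sv|^2\,ds\wedge dt$. The last integrand is therefore nonnegative, and by (A) it is positive on a punctured neighbourhood of $0$. This is a contradiction. ∎

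## 4. Assembling a closed curve

**Lemma 4.** *Let $u:Y\to M$ be a curve with $u(Y)=u(K)$ for some compact $K\subset Y$. Then $u(Y)$ is the image of a curve $\phi:\Sigma\to M$ with $\Sigma$ compact.*

*Proof.* Let $P$ be the image of the set of critical points of $u$ in $K$, and put
$$Y_0=\{z\in Y: du(z)\ne0,\ u(z)\notin P\}.$$
By (A), the sets $P$ and $K\setminus Y_0=K\cap u^{-1}(P)=\{z_1,\dots,z_l\}$ are finite.

*Step 1: gluing.* For $w,z\in Y_0$, write $w\sim z$ if $u=u\circ h$ near $w$ for a holomorphic germ $h$ with $h(w)=z$. Such germs are invertible because $u$ is an immersion on $Y_0$. So $\sim$ is an equivalence relation, and the quotient map $\pi:Y_0\to\Sigma_0$ is open. It is locally injective because $u|_{Y_0}$ is.

The relation is closed by (B), so $\Sigma_0$ is Hausdorff. Thus $\Sigma_0$ is a Riemann surface, with the germs $h$ as transition maps, and $u|_{Y_0}=\phi\circ\pi$ for a pseudoholomorphic immersion $\phi:\Sigma_0\to M\setminus P$. Since $u(Y)=u(K)$, fact (B′) gives
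$$\Sigma_0=\pi(K\cap Y_0).\tag{1}$$

*Step 2: the ends are punctured discs.* In charts as in (A), take disjoint balls of small radius $\varepsilon$ around the points of $P$. Let $B_j$ be the ball centred at $u(z_j)$. By (A), on a small closed coordinate disc around $z_j$, the function $|u|$ increases strictly along rays and $du\ne0$ away from $z_j$. Let $V_j$ be the part of this disc that is mapped into $B_j$.

For small $\varepsilon$, the set $V_j$ is open and star-shaped, $V_j^*\subset Y_0$, and $u:V_j^*\to B_j^*$ is proper. Here a star denotes removal of the centre. Hence $\pi:V_j^*\to\phi^{-1}(B_j^*)$ is a proper local biholomorphism. It is therefore a covering, of some finite degree $k$, of a component $G_j$ of $\phi^{-1}(B_j^*)$. In particular, any two of the $G_j$ are equal or disjoint.

Identify $(V_j,z_j)$ with $(D,0)$ by the Riemann mapping theorem. Then $V_j^*=\mathbb H/\mathbb Z$, where $\mathbb H$ is the upper half-plane. So $G_j=\mathbb H/\Gamma$, where $\Gamma\subset PSL_2(\mathbb R)$ contains the integer translations with index $k$. Some nontrivial subgroup $n\mathbb Z$ is then normal in $\Gamma$. Its normalizer in $PSL_2(\mathbb R)$ consists of translations, so $\Gamma=\frac1k\mathbb Z$. Thus $G_j\cong D^*$, and in these coordinates
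$$\pi(\zeta)=\zeta^k,\qquad u(\zeta)=\phi(\zeta^k).\tag{2}$$

*Step 3: filling the punctures.* Form $\Sigma$ from $\Sigma_0$ by adding the centre of each distinct $G_j\cong D^*$. This is unambiguous, since the automorphisms of $D^*$ are rotations. By (2), $\pi$ extends continuously over the $z_j$, and $\phi$ extends continuously to $\Sigma$.

The new points have disjoint neighbourhoods, and $\phi$ separates them from the old points, so $\Sigma$ is Hausdorff. By (1), $\Sigma=\pi(K)$. Hence $\Sigma$ is a compact Riemann surface and $\phi(\Sigma)=u(K)$.

Finally, (2) shows that $u(\zeta)$ is invariant under multiplication of $\zeta$ by $k$-th roots of unity. So $k$ divides the exponent $m$ in (A), and $|d\phi(\zeta^k)|=O(|\zeta|^{m-k})$ is bounded near $0$. Thus $\phi$ is Lipschitz near the new points. By (C), it is smooth and pseudoholomorphic there. ∎

## 5. Proof of Theorem 2

**(i)** By Lemma 3 and the compactness of $X$, there are finitely many curves $u_i:D\to M$ and closed discs $\Delta_i\subset D$ with
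$$f(X)\subset\bigcup_iu_i(\Delta_i)\subset\bigcup_iu_i(D)\subset f(X).$$
Lemma 4, applied to the disjoint union of the $u_i$, gives a curve $\phi:\Sigma\to M$ with $\Sigma$ compact and $\phi(\Sigma)=f(X)$.

As $S$ runs over the finitely many components of $\Sigma$, the closed sets $f^{-1}(\phi(S))$ cover $X$. So one of them has nonempty interior. For that $S$, Lemma 2 gives $f(X)=\phi(S)$. Since $S$ is closed and connected and $\phi|_S$ is somewhere immersed, $f(X)$ is an irreducible $1$-subvariety.

**(ii)** The closed set $f(X)$ has nonempty interior. Suppose that $f(X)\ne M$. Since $M$ is connected, this interior has a boundary point. A chart $W\cong\mathbb R^d$ around that point contains an interior point $y_0$ of $f(X)$ and a point $y_1\notin f(X)$.

Choose a linear surjection $\lambda:W\to\mathbb R^{d-1}$ with $\lambda(y_0)=\lambda(y_1)$. By Sard's theorem, the map $\lambda\circ f$ on $f^{-1}(W)$ has a regular value $c$ so close to $\lambda(y_0)$ that the line $L=\lambda^{-1}(c)$ meets both $f(X)$ and its complement.

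At each point of $f^{-1}(L)$, the rank of $df$ is at least $d-1$. Both this rank and $d$ are even, so $f$ is a submersion there. Hence $L\cap f(X)$ is open in $L$. It is also closed, nonempty and different from $L$, which contradicts the connectedness of $L$. ∎
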